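# An Index Theorem for Coleman–De Luccia Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(n)$-invariant critical points on $\mathbb S^n$, $n\ge3$, of the Euclidean action of gravity coupled to any number of scalar fields. The second variation has infinite index and co-index, and its negative modes are counted relative to the conformal variations. No smallness of the gravitational coupling is required. For a nonconstant instanton, we prove that this count exceeds the count of a de Sitter vacuum by one plus the Morse index of an explicit semibounded form. For a positive proper Morse potential with several vacua, we then prove that each vacuum has an escape instanton of least action, and that this instanton has exactly one negative mode more than the vacuum. This answers the negative mode problem, in its covariant formulation, for transitions between de Sitter vacua.

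## 1. Introduction

The semiclassical decay rate of a false vacuum is computed from a critical point of the Euclidean action, called a bounce or instanton. The computation requires the second variation to have exactly one negative direction, which supplies the imaginary part of the energy [CC]. Without gravity, Coleman [Co] proved that the bounce of least action has this property. The corresponding question for the gravitational instantons of Coleman and De Luccia [CD] is known as the *negative mode problem*.

We first recall how the problem has developed. The Einstein action is negative on an infinite dimensional space of conformal variations [GHP], so its Morse index is always infinite. The traditional remedy is to solve the linearized constraints and to study a reduced action. Lavrelashvili, Rubakov and Tinyakov [LRT] found in 1985 that the kinetic term of this action can change sign, so that infinitely many negative modes return. Other reductions give other counts; see [TS, KLT, GT, LW].

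The strongest result in this direction is due to Tanaka [Ta]. For one field, a double well and $n=4$, he showed that the reduced operator of [TS] is nonnegative on the bounce of least action. In that approach the missing negative mode is supplied by a prescription for the measure.

A covariant formulation follows Polchinski [Po]; see also [IMT, IT]. One keeps all the variations and subtracts one negative mode for each conformal mode. What remains is an integer $\nu$, and the one-loop path integral is assigned the phase $(-i)^\nu$. A de Sitter vacuum has $\nu=-(n+2)$, so the number of negative modes relevant for decay is
$$N=\nu+n+2 .$$
Ivo [Iv] showed that at small backreaction the phase agrees with that of field theory on a fixed sphere, and raised the question of finite backreaction. The constant instantons of Hawking and Moss [HM] are treated in [STW]. Ookouchi [Oo] found one excess mode numerically in examples, among $O(4)$-invariant variations, and left the other variations open.

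In this paper we determine $N$ at arbitrary backreaction, with all variations included. Our first result (Theorem 2.5.3) holds for every nonconstant instanton, with any potential and any number of fields. It states that
$$N=1+\sum_{\ell\ge0}\operatorname{mul}(\ell)\,n_-(Q_\ell).$$
Here $\operatorname{mul}(\ell)$ is the multiplicity of the spherical harmonics of degree $\ell$, and $Q_0\le Q_1\le\dots$ are explicit forms with positive kinetic term. Thus there is always a negative mode. The formula also shows that a one-field bounce with $k$ monotone arcs has at least $k$ invariant negative modes; the value $k$ was observed numerically in [La, BLL].

Our second result (Theorem 3.4.1) is Coleman's theorem with gravity. For a positive proper Morse potential, there is an instanton of least action among those that leave a given vacuum, and it has $N=1$.

The proofs use three tools from the literature. The relative Morse index is standard for strongly indefinite functionals [Ab]. The splitting of an indefinite index form by means of the variations that solve the linearized equations in selected directions is a technique of Piccione and Tausk [PT]. The functional minimized in Section 3 is a version, for any dimension and number of fields, of Espinosa's tunneling action [Es]; see also [EK, EJK]. Espinosa expected its absolute minimum to be attained at an instanton, and we prove this for positive potentials.

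Section 2 contains the index theory. Subsection 2.1 recalls the relative index, and Subsection 2.2 identifies it with the mode count in a fixed gauge. The second variation is computed in Subsection 2.3 and split in Subsection 2.4, and the index theorem is proved in Subsection 2.5. Section 3 treats vacuum decay. The variational problem is set up in Subsections 3.1 and 3.2 and solved in Subsection 3.3, and the index of the minimizer is computed in Subsection 3.4.

## 2. The Index of an Instanton

By a *form* we mean a bounded symmetric bilinear form $I$ on a real Hilbert space $X$, and we write $I(x)=I(x,x)$. Its index $n_-(I)$ is the supremum of the dimensions of the subspaces on which $I$ is negative definite; it can be computed on any dense subspace. The symbol $\perp$ denotes $I$-orthogonality.

### 2.1. The relative index

A closed subspace is called *negative* if $I(x)\le-c_0\|x\|^2$ on it for some $c_0>0$. In that case $X$ is the direct sum of the subspace and its $I$-orthogonal complement. A closed subspace $\mathcal S$ is *essentially negative* if it contains a negative subspace $\mathcal S_0$ of finite codimension.

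**Definition 2.1.1.** The *index of $I$ relative to $\mathcal S$* is
$$\nu(I,\mathcal S)=n_-\big(I|_{\mathcal S_0^\perp}\big)-\dim(\mathcal S/\mathcal S_0)\in\mathbb Z\cup\{+\infty\}.$$

Shrinking $\mathcal S_0$ increases both terms equally, so the choice of $\mathcal S_0$ is immaterial. The first term is the supremum of $\dim(\mathcal W/\mathcal S_0)$ over negative subspaces $\mathcal W\supset\mathcal S_0$. Hence $\nu$ is nonincreasing in $I$.

The relative index is additive under $I$-orthogonal direct sums. It is also unchanged when $I$ is pulled back by a bounded map that has dense range and identifies the two reference subspaces isomorphically. Indeed, such a map sends one space $\mathcal S_0^\perp$ densely into the other.

A negative subspace $\mathcal W$ is *maximal* if $I\ge0$ on $\mathcal W^\perp$. If $\nu(I,\mathcal S)$ is finite, there is a maximal subspace $\mathcal W=\mathcal S_0\oplus\mathcal F$, and $\nu=\dim\mathcal F-\dim(\mathcal S/\mathcal S_0)$.

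**Lemma 2.1.2.** *Let $\pi$ be the $I$-orthogonal projection onto a maximal negative subspace $\mathcal W$. For every essentially negative $\mathcal S$, the map $\pi:\mathcal S\to\mathcal W$ is semi-Fredholm, with index $-\nu(I,\mathcal S)$. In particular, $\nu$ is unchanged if the inclusion of $\mathcal S$ is replaced by another embedding that differs from it by a compact operator.*

*Proof.* Since $I(\pi x)\le I(x)$, the map $\pi$ is bounded below on every negative subspace. Let $\mathcal C$ be the $I$-orthogonal complement of $\pi\mathcal S_0$ in $\mathcal W$. Then $\mathcal C\subset\mathcal S_0^\perp$, so $n_-(I|_{\mathcal S_0^\perp})\ge\dim\mathcal C$. Conversely, if $\mathcal F\subset\mathcal S_0^\perp$ is negative, then $\pi$ is injective on $\mathcal S_0\oplus\mathcal F$, so $\dim\mathcal F\le\dim\mathcal C$. The last statement follows because compact perturbations preserve essential negativity and the index of a semi-Fredholm operator. ∎

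### 2.2. Instantons and their negative modes

Fix $n\ge3$, set $d=n-1$, and let $V:\mathbb R^m\to\mathbb R$ be smooth. For a metric $g$ on $\mathbb S^n$ and a map $\varphi:\mathbb S^n\to\mathbb R^m$, the action is
$$S(g,\varphi)=\int\Big[-\frac{\operatorname{scal}_g}{2(n-2)}+\frac12|\mathrm d\varphi|^2+V(\varphi)\Big]\mathrm{dvol}_g .$$
Any value of Newton's constant reduces to this one by rescaling $\varphi$ and $V$.

An *instanton* is a smooth $O(n)$-invariant critical point. It has the form $g=\mathrm dr^2+\rho(r)^2\mathring g$, $\varphi=\varphi(r)$, where $r\in[0,L]$ and $\mathring g$ is the unit metric of $\mathbb S^d$. With $H=\dot\rho/\rho$, the field equations are
$$\ddot\varphi+dH\dot\varphi=\nabla V,\qquad \dot H=-\rho^{-2}-|\dot\varphi|^2,\qquad d(H^2-\rho^{-2})=|\dot\varphi|^2-2V. \tag{2.1}$$
Thus $H$ decreases from $+\infty$ to $-\infty$ and has a unique zero $r_*$. Moreover $|H|\le C/\rho$ and $|\dot\varphi|\le C\rho$. If $\varphi$ is nonconstant, the interior zeros of $\dot\varphi$ are isolated, by uniqueness for the first equation.

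Let $I$ be the Hessian of $S$ on the space $X$ of all variations $(h,\chi)$ of $(g,\varphi)$ of Sobolev class $H^1$. Let $\mathcal S=\{(2ug,0)\}$ be the subspace of conformal variations. It is essentially negative, because $I(2ug,0)=-d\int|\nabla u|^2+O(\|u\|_{L^2}^2)$.

**Definition 2.2.1.** We set $\nu=\nu(I,\mathcal S)$ and call $N=\nu+n+2$ the *number of negative modes* of the instanton.

This definition involves no gauge and no cutoff. We now check that it agrees with the count used in physics. Let $\mathcal P\subset X$ consist of the variations with $\operatorname{tr}h=0$, so that $X=\mathcal S\oplus\mathcal P$.

**Proposition 2.2.2.** *Suppose that $\nu$ is finite. Let $F$ be a bounded map from $X$ to a Hilbert space such that $X=\ker F+\ker I$, and suppose that $I_F=I+\|F\cdot\|^2$ is essentially negative on $\mathcal S$. Then $\nu(I_F,\mathcal S)=\nu$.*

*Suppose in addition that $I_F$ is represented by an invertible operator and that $-I_F$ is essentially negative on $\mathcal P$. If $\mathcal S_j\subset\mathcal S$ and $\mathcal P_j\subset\mathcal P$ are increasing finite dimensional subspaces with dense unions, then for large $j$*
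$$n_-\big(I_F|_{\mathcal S_j\oplus\mathcal P_j}\big)-\dim\mathcal S_j=\nu .$$

The condition on $\ker F$ holds whenever the gauge $F=0$ can be attained by adding a Lie derivative. The two sign conditions hold for the usual de Donder term $\frac1{2(n-2)}\int|\operatorname{div}h-\frac12\mathrm d\operatorname{tr}h|^2$.

*Proof.* Since $I_F\ge I$, there is a maximal negative subspace $\mathcal W=\mathcal S_0\oplus\mathcal F$ for $I_F$. Let $\pi$ be its projection. Choose a bounded map $\Pi:X\to\ker F$ with $x-\Pi x\in\ker I$, and put $\Pi_t=1-t+t\Pi$ for $t\in[0,1]$. Then
$$I_F(\Pi_tx)=I(x)+(1-t)^2\|Fx\|^2\le I_F(x).$$
So the maps $\pi\Pi_t:\mathcal W\to\mathcal W$ are bounded below, and by continuity of the index they are bijective. On the other hand, $\pi\Pi$ is injective on every $I$-negative subspace. No such subspace can therefore contain $\mathcal W$ properly, and $\nu(I_F,\mathcal S)=\nu$.

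For the second statement, perturb $\mathcal F$ so that it lies in some $\mathcal S_j\oplus\mathcal P_j$. The subspace $(\mathcal S_0\cap\mathcal S_j)\oplus\mathcal F$ then shows that the index on $\mathcal S_j\oplus\mathcal P_j$ is at least $\dim\mathcal S_j+\nu$.

By invertibility, $\mathcal W^\perp$ is maximal negative for $-I_F$. The map $\mathcal P\to X/\mathcal W\cong\mathcal W^\perp$ has index $\nu$, so $\nu(-I_F,\mathcal P)=-\nu$ by Lemma 2.1.2. The co-index on $\mathcal S_j\oplus\mathcal P_j$ is thus at least $\dim\mathcal P_j-\nu$ for large $j$. The two bounds add up to the dimension, so both are equalities. ∎

**Example 2.2.3.** Suppose that $\varphi\equiv q$ is constant. Then $g$ is round, of radius $R$ with $d/R^2=2V(q)$, and $h$ decouples from $\chi$. Every $h$ is the sum of a conformal variation, a Lie derivative and a transverse traceless tensor. The form $I$ is positive on the last summand, which is $I$-orthogonal to the others, and
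$$I(2ug,0)=-d\int\big(|\nabla u|^2-nR^{-2}u^2\big);$$
see [Be, §4.G]. Take for $\mathcal S_0$ the closed span of the harmonics of degree at least two on $\mathbb S^n$, which has codimension $n+2$. We obtain
$$N=n_-\big(-\Delta+V''(q)\big). \tag{2.2}$$
In particular, $N=0$ at a local minimum of $V$.

### 2.3. The index form

Write $L^2_k=L^2(\rho^k\mathrm dr)$. Let $\mathcal H$ be the space of functions $f\in L^2_{d-2}$ with $\dot f\in L^2_d$. Since $d\ge2$, Hardy's inequality gives
$$\|f\|_{L^2_{d-2}}\le C\big(|f(r_*)|+\|\dot f\|_{L^2_d}\big).$$
The space $C_c^\infty(0,L)$ is dense in $\mathcal H$, and the inclusion $\mathcal H\subset L^2_d$ is compact.

For $x=(A,\psi,\chi)$ in $\mathcal X=L^2_{d-2}\oplus\mathcal H\oplus\mathcal H^m$, put
$$v=\dot\psi-HA+\dot\varphi\cdot\chi,\qquad M=V''(\varphi)+d\,\dot\varphi\otimes\dot\varphi+d\rho^{-2},$$
and define two forms on $\mathcal X$:
$$P(x)=\int_0^L\rho^d\Big[|\dot\chi-A\dot\varphi|^2+2A\,\ddot\varphi\cdot\chi+M(\chi,\chi)\Big]\mathrm dr,$$
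$$G(x)=\int_0^L\Big[\rho^dv^2+\rho^{d-2}\big(|\chi|^2-2A\psi-(d-2)\psi^2\big)\Big]\mathrm dr .$$

Let $\lambda_\ell=\ell(\ell+d-1)$ be the eigenvalues of the Laplacian of $\mathbb S^d$, with multiplicities $\operatorname{mul}(\ell)$. Note that $\lambda_1=d$ and $\operatorname{mul}(1)=n$. We set
$$I_\ell(b,x)=-\lambda_\ell\|b+v\|^2_{L^2_d}+P(x)+(\lambda_\ell-d)\,G(x). \tag{2.3}$$
This is a form on $L^2_d\oplus\mathcal X$ for $\ell\ge1$, and on $\mathcal X$ for $\ell=0$. Let $\nu_\ell$ be its index relative to the subspace $\{b=0,\ A=\psi,\ \chi=0\}$.

**Proposition 2.3.1.** *We have $\nu=\sum_{\ell\ge0}\operatorname{mul}(\ell)\,\nu_\ell$.*

*Proof.* Expand the variations in scalar, vector and tensor harmonics of $\mathbb S^d$. By $O(n)$-invariance the resulting sectors are $I$-orthogonal. The space $\mathcal S_0$ can be chosen invariant, so $\nu$ is the sum of the contributions of the sectors. Variations supported away from the poles are dense, and it suffices to compute $I$ on these.

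Consider a metric with lapse $\alpha$, shift $\beta$ and metric $e^{2a}\mathring g$ on the slices. Up to boundary terms, the Gauss equation gives $2S=\iint(T/\alpha+\alpha U)$, where
$$T=e^{da}\Big[\frac{|\beta^\circ|^2}{d-1}-d\Big(Da-\frac{\operatorname{div}\beta}d\Big)^2+|D\varphi|^2\Big],$$
$$U=e^{(d-2)a}\big[-d+2\Delta a+(d-2)|\nabla a|^2+|\nabla\varphi|^2\big]+2e^{da}V .$$
Here $D=\partial_r-\beta\cdot\nabla$, the tensor $\beta^\circ$ is the symmetric traceless part of $\nabla\beta$, and spatial operations refer to $\mathring g$.

In a vector sector, subtracting a Lie derivative leaves only a divergence free shift, and the formula gives $I\ge0$. In a tensor sector we have $h=\rho^2f(r)k$ with $k$ transverse traceless. Then $I$ is a positive multiple of
$$\iint\rho^d\big[\dot f^2|k|^2+\rho^{-2}f^2(|\nabla k|^2+2|k|^2)\big].$$
These sectors contain no conformal variations, so they contribute zero.

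Now let $Y$ be a scalar harmonic with eigenvalue $\lambda$ and unit $L^2$ norm. A component $2\rho^2E(r)\nabla^2Y$ of $h$ is removed by subtracting the Lie derivative along $E\nabla Y$. What remains is tangent to the family
$$\alpha=1+\varepsilon AY,\qquad a=\log\rho+\varepsilon\psi Y,\qquad\beta=\varepsilon b\nabla Y,\qquad\varphi+\varepsilon\chi Y .$$
The components of an $H^1$ variation in a radially parallel orthonormal frame have profiles in $\mathcal H$, and the removal of $E$ changes $b$ by $-\dot E$. Hence the map from the sector to $(b,A,\psi,\chi)$ is bounded and has dense range. It identifies the conformal variations with the stated reference subspace.

It remains to check that the coefficient of $\varepsilon^2$ in $2S$ is (2.3). Put $t=|\dot\varphi|^2-dH^2=2V-d\rho^{-2}$. We use $\int|(\nabla^2Y)^\circ|^2=\frac{d-1}d\lambda(\lambda-d)$. The coefficient is the integral against $\rho^d\mathrm dr$ of the sum of the following three lines, which come from $T$, from $U$ and from the lapse respectively:
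$$\begin{aligned}
&-\lambda b^2-2\lambda b(\dot\psi+\dot\varphi\cdot\chi)-d\dot\psi^2+|\dot\chi|^2+2d\psi(\dot\varphi\cdot\dot\chi-dH\dot\psi)+\tfrac12d^2t\psi^2,\\
&\rho^{-2}\big[\lambda|\chi|^2-(d-2)\big(\lambda+\tfrac12d(d-2)\big)\psi^2\big]+d^2V\psi^2+2d\psi\,\nabla V\cdot\chi+V''(\chi,\chi),\\
&tA^2+2A\big[\lambda Hb+dH\dot\psi-\dot\varphi\cdot\dot\chi+\nabla V\cdot\chi-(\lambda-d)\rho^{-2}\psi\big].
\end{aligned}$$
Integration by parts replaces $-2d^2H\psi\dot\psi$ by $d^2(\dot H+dH^2)\psi^2$. It also replaces $2d\psi(\dot\varphi\cdot\dot\chi+\nabla V\cdot\chi)$ by $-2d\dot\psi\,\dot\varphi\cdot\chi$. By (2.1), the total coefficient of $\psi^2$ becomes $-(d-2)(\lambda-d)\rho^{-2}$. The terms containing $b$ equal $-\lambda(b+v)^2+\lambda v^2$. Finally,
$$-d(\dot\psi-HA)^2-2d\dot\psi\,\dot\varphi\cdot\chi+2A\nabla V\cdot\chi=-dv^2+d(\dot\varphi\cdot\chi)^2+2A\ddot\varphi\cdot\chi .$$
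Collecting terms gives (2.3). ∎

### 2.4. A splitting of the space of variations

For the rest of Section 2, $\varphi$ is nonconstant. We construct one decomposition of $\mathcal X$ that is orthogonal for both $P$ and $G$, and therefore serves for all $\ell$. Set
$$\Lambda A=\dot\varphi\int_{r_*}^rA .$$
By Hardy's inequality, $\Lambda:L^2_d\to\mathcal H^m$ is bounded, so its restriction to $\mathcal H$ is compact. Define
$$\mathcal N=\big\{(\dot\xi,\psi,\xi\dot\varphi):\ \dot\xi\in L^2_{d-2},\ \psi\in\mathcal H\big\}.$$
The map $(A,\psi,\chi)\mapsto\chi-\Lambda A$ shows that $\mathcal N$ is closed and induces an isomorphism
$$\mathcal X/\mathcal N\cong\mathcal H^m/\mathbb R\dot\varphi. \tag{2.4}$$
The radial reparametrizations are the variations $x_\xi=(\dot\xi,H\xi,\xi\dot\varphi)$.

**Lemma 2.4.1.** *We have $\mathcal N\subset\ker P$. If $x_\xi\in\mathcal X$, then $x_\xi\in\mathcal N\cap\ker G$.*

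*Proof.* By (2.1), $\rho^dM\dot\varphi=(\rho^d\ddot\varphi)^{\displaystyle\cdot}$, and $x_\xi$ has $v=-\xi/\rho^2$. Hence, for smooth compactly supported $x=(A,\psi,\chi)$ and any $\tilde\psi$,
$$P\big((\dot\xi,\tilde\psi,\xi\dot\varphi),x\big)=\int(\rho^d\xi\,\ddot\varphi\cdot\chi)^{\displaystyle\cdot}=0,\qquad G(x_\xi,x)=-\int(\rho^{d-2}\xi\psi)^{\displaystyle\cdot}=0 .$$
Such $x$ are dense. ∎

**Lemma 2.4.2.** *The restriction of $G$ to $\mathcal N$ has index one.*

*Proof.* Let $x$ be smooth and compactly supported, with $\psi$ vanishing near $r_*$. Subtracting $x_\xi$ with $\xi=\psi/H$ makes $\psi$ vanish without changing $G$, so $G(x)\ge0$. By density, $G\ge0$ on the hyperplane $\psi(r_*)=0$, and the index is at most one.

The vector $e=(0,1,0)\in\mathcal N$ satisfies $G(e)=-(d-2)\int\rho^{d-2}\le0$. Moreover $G\big(e,(\dot\xi,0,\xi\dot\varphi)\big)=-\int\rho^{d-2}\dot\xi$ does not vanish for every $\xi$. So $G$ is not positive semidefinite on $\mathcal N$. ∎

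Let $\mathcal K$ be the space of the variations $(-(d-2)\Psi,\Psi,\chi)$ with
$$\chi\in\mathcal H^m,\qquad\int_0^L\rho^{d-2}\dot\varphi\cdot\chi=0,\qquad\Psi=-\rho^{2-d}\int_0^r\rho^{d-2}\dot\varphi\cdot\chi . \tag{2.5}$$
These relations are the Newtonian gauge constraints of cosmological perturbation theory; compare [KLT, GT]. The Cauchy–Schwarz inequality, applied from the nearer pole, gives
$$|\Psi|\le C\rho^{(5-d)/2}\|\chi\|_{L^2_{d-2}}.$$
On $\mathcal K$ we also have
$$v=\dot\Psi+(d-2)H\Psi+\dot\varphi\cdot\chi=0. \tag{2.6}$$
It follows that $\chi\mapsto\Psi$ is bounded into $\mathcal H$ and compact into $L^2_{d-2}$.

**Lemma 2.4.3.** *The form $G$ is positive definite on $\mathcal K$. Moreover $\mathcal X=\mathcal N\oplus\mathcal K$, and the summands are orthogonal for $P$ and for $G$.*

*Proof.* By (2.6), for $k\in\mathcal K$,
$$G(k)=\int\rho^{d-2}\big(|\chi|^2+(d-2)\Psi^2\big),\qquad G\big(k,(\dot\xi,\psi,\xi\dot\varphi)\big)=-\int(\xi\rho^{d-2}\Psi)^{\displaystyle\cdot}.$$
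The last integral vanishes when $\dot\xi$ has compact support, hence always. This proves positivity and orthogonality, and therefore $\mathcal N\cap\mathcal K=0$.

Under (2.4), the map $\mathcal K\to\mathcal X/\mathcal N$ is $\chi\mapsto\chi+(d-2)\Lambda\Psi$. Up to a compact operator, it is the inclusion of a hyperplane followed by the quotient by a line. It is thus Fredholm of index zero. Being injective, it is onto. ∎

We define the forms
$$Q_\ell=\big(P+(\lambda_\ell-d)G\big)\big|_{\mathcal K}. \tag{2.7}$$

**Corollary 2.4.4.** *The forms $Q_\ell$ increase with $\ell$, have finite index, and are positive for large $\ell$.*

*Proof.* The form $Q_\ell$ differs from $\int\rho^d(|\dot\chi|^2+\lambda_\ell\rho^{-2}|\chi|^2)$ by a compact form, so its index is finite by Hardy's inequality. The other claims follow from $G>0$ and $P\ge-CG$ on $\mathcal K$. ∎

### 2.5. The index theorem

**Lemma 2.5.1.** *We have $\nu_1=n_-(Q_1)-1$, and $\nu_\ell=n_-(Q_\ell)$ for $\ell\ge2$.*

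*Proof.* Let $j$ be the index of $P+(\lambda_\ell-d)G$ on $\mathcal X$. By Subsection 2.4, $j=n_-(Q_1)$ if $\ell=1$, and $j=n_-(Q_\ell)+1$ if $\ell\ge2$.

Use $b+v$ as a coordinate in place of $b$. Then (2.3) has a maximal negative subspace $L^2_d\oplus\mathbb R^j$. On the conformal variations, the first component of the projection onto it is the semi-Fredholm operator
$$\mathcal H\to L^2_d,\qquad\psi\mapsto\dot\psi-H\psi .$$
Its kernel is $\mathbb R\rho$. A function orthogonal to its range is a multiple of $\rho^{-d-1}$, which is not in $L^2_d$. So this operator has index $1$, and the projection has index $1-j$. Lemma 2.1.2 gives $\nu_\ell=j-1$. ∎

**Lemma 2.5.2.** *We have $\nu_0=n_-(Q_0)-1$.*

*Proof.* By Lemma 2.1.2, we may replace the reference subspace by
$$\mathcal S'=\{(\psi,\psi,\Lambda\psi):\psi\in\mathcal H\}\subset\mathcal N .$$
On $\mathcal N$ we have $I_0=-dG$. Put $\mathcal Z=\mathcal N\cap\ker G$.

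First, $\mathcal S'+\mathcal Z$ is dense in $\mathcal N$. Indeed, given $x=(\dot\eta,\psi,\eta\dot\varphi)$ with $\dot\eta,\psi\in C_c^\infty$, solve
$$\dot\xi-H\xi=\psi-\dot\eta,\qquad\xi(r_*)=-\eta(r_*).$$
Near each pole $\xi$ is a multiple of $\rho$, so $x_\xi\in\mathcal Z$. By construction $x+x_\xi\in\mathcal S'$. In particular, $G|_{\mathcal S'}$ has index one.

Second, $G|_{\mathcal S'}$ has trivial kernel. An element of this kernel is $x=(\dot\xi,\dot\xi,\xi\dot\varphi)$ with $\xi(r_*)=0$. By density and Lemma 2.4.3, it is $G$-orthogonal to all of $\mathcal X$. Testing against the third component gives $(\rho^2v+\xi)\dot\varphi=0$, so $\rho^2v=-\xi$. Testing against the first gives $\dot\xi=-\rho^2Hv=H\xi$. Hence $\xi=0$.

Choose $e\in\mathcal S'$ with $G(e)<0$, and let $\mathcal S_0$ be its $G$-orthogonal complement in $\mathcal S'$. The form $I_0$ is negative definite and essentially negative on $\mathcal S_0$. So $\mathcal S_0$ is a negative subspace, of codimension one in $\mathcal S'$. Its $I_0$-orthogonal complement in $\mathcal X$ is the orthogonal sum of $\mathcal K$ and the closure of $\mathbb Re+\mathcal Z$. Since $I_0\ge0$ on the latter, the formula follows. ∎

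**Theorem 2.5.3 (Index Theorem).** *Let $n\ge3$, let $V:\mathbb R^m\to\mathbb R$ be smooth, and let $(g,\varphi)$ be an instanton on $\mathbb S^n$ with $\varphi$ nonconstant. Define $Q_\ell$ by (2.5) and (2.7). Then $N$ is finite and*
$$N=1+\sum_{\ell\ge0}\operatorname{mul}(\ell)\,n_-(Q_\ell).$$
*In particular $N\ge1$, and $N=1$ if and only if $Q_0\ge0$.*

*Proof.* Proposition 2.3.1 and the last two lemmas give
$$\nu=-(n+1)+\sum_\ell\operatorname{mul}(\ell)\,n_-(Q_\ell).$$
Now apply Corollary 2.4.4. ∎

In Example 2.2.3, two of the $n+2$ exceptional harmonics are $O(n)$-invariant, so a vacuum has $\nu_0=-2$. The number of *invariant* negative modes of the instanton is therefore $\nu_0+2=1+n_-(Q_0)$.

**Corollary 2.5.4.** *Let $m=1$, and suppose that $\dot\varphi$ has $k-1$ zeros in $(0,L)$. Then $n_-(Q_1)=k-1$. Consequently there are at least $k$ invariant negative modes, and $N\ge k+n(k-1)$. If $k=1$, all negative modes are invariant.*

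*Proof.* By (2.4) and Lemmas 2.4.1 and 2.4.3, $n_-(Q_1)$ is the index of $\int\rho^d(\dot\chi^2+M\chi^2)$ on $\mathcal H$. The associated Sturm–Liouville operator has discrete spectrum, and $\dot\varphi$ is an eigenfunction with eigenvalue zero. Sturm's oscillation theorem gives $n_-(Q_1)=k-1$. The rest follows from the monotonicity of $Q_\ell$. ∎

## 3. Applications to Vacuum Decay

### 3.1. Escape instantons

Throughout this section we make the following assumption.

**Assumption 3.1.1.** The potential $V$ is a positive Morse function, tends to $+\infty$ at infinity, and has at least two local minima.

Fix one local minimum, the false vacuum. Let $B_0$ be the closure of its basin for the flow of $-\nabla V$. Let $B_1$ be the closure of the union of the basins of the other minima. The union of all the basins is dense, so $B_0\cup B_1=\mathbb R^m$. Hence $\Gamma=B_0\cap B_1$ is nonempty, closed and forward invariant.

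**Definition 3.1.2.** An *escape instanton* is an instanton with $\varphi(0)\in B_0$ and $\varphi(L)\in B_1$.

For a double well in one variable, these are the Hawking–Moss instanton and the bounces whose end values lie on opposite sides of the barrier.

**Lemma 3.1.3.** *If $q$ minimizes $V$ on $\Gamma$, then $q$ is a critical point of index one. There is a unit eigenvector $e$ for the negative eigenvalue of $V''(q)$ such that $q+\varepsilon e\in B_0$ and $q-\varepsilon e\in B_1$ for small $\varepsilon>0$.*

*Proof.* The point $q$ is critical by invariance. It is not a local minimum, because the basins are open and disjoint. Take a small ball around $q$ in a Morse chart, and let $\Omega$ be the part of the ball where $V<V(q)$. Then $\Omega$ misses $\Gamma$.

An orbit that starts close to $q$ and tends to a minimum loses a definite amount of $V$ before leaving the ball, so it meets $\Omega$. Thus $\Omega$ meets both $B_0$ and $B_1$, and it is disconnected. This forces index one, with one component of $\Omega$ in each $B_i$. ∎

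### 3.2. The tunneling functional

On the space of pairs $(\varphi,R)$ with $R>0$, we use the functions
$$z=\frac{d}{d-1}R^{d-1},\qquad W=\frac d{2R^2},\qquad\sigma=\sqrt{2V(\varphi)-2W}.$$
The function $W$ is the tunneling potential of [Es]. For small $\delta\ge0$, the region $\sigma\ge\delta$ has the form $z\ge Z_\delta(\varphi)$. Here $Z_\delta$ is a decreasing function of $V$, and $\nabla Z_\delta=-R^{d+1}\nabla V$.

Put $s(\theta)=\int_{\pi/2}^\theta\sin^d$ and $c=s(\pi)=-s(0)$. For $(u,w)\in\mathbb R^m\times\mathbb R$, define
$$\Phi(u,w)=\max_{0\le\theta\le\pi}\big(|u|\sin^d\theta+s(\theta)\,w\big).$$
For $(u,w)\neq0$ the maximizing angle is unique. If $u\ne0$ it is determined by $\cot\theta=-w/(d|u|)$, and if $u=0$ it is $0$ or $\pi$. Hence $\Phi$ is a norm of class $C^1$ away from the origin. Moreover
$$\Phi\ge|u|,\qquad\Phi\ge c|w|,$$
and the second inequality is strict if $u\ne0$.

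For a Lipschitz curve $\gamma=(\varphi,z):[t_0,t_1]\to\{z\ge Z_0\}$, we set
$$\mathcal T(\gamma)=\int_{t_0}^{t_1}\Phi(R^d\sigma\varphi',z')\,\mathrm dt-c\big(z(t_0)+z(t_1)\big).$$
We call $\gamma$ a *$\delta$-path* if $\sigma\ge\delta$ along $\gamma$, with equality at both ends, and if $\varphi(t_0)\in B_0$ and $\varphi(t_1)\in B_1$. Constant paths are allowed.

**Remark 3.2.1.** Since $\Phi\ge c|w|$, deleting an initial or a final arc does not increase $\mathcal T$. It decreases $\mathcal T$ strictly unless $\sigma\varphi'=0$ almost everywhere on the deleted arc. For the same reason, for every $t$,
$$\mathcal T(\gamma)\ge-2c\,z(t),\qquad\mathcal T(\gamma)\ge2c\big(z(t)-z(t_0)-z(t_1)\big). \tag{3.1}$$

To compare $\mathcal T$ with $S$, take an invariant pair $(g,\varphi)$, not necessarily critical, with $|\dot\rho|<1$ away from the poles. Define $R$ and $\theta$ by
$$\rho=R\sin\theta,\qquad\dot\rho=\cos\theta .$$
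Assume that $R$ extends smoothly to the poles and that $W\le V$. The action per unit volume of $\mathbb S^d$ is the integral of
$$\rho^d\big(\tfrac12|\dot\varphi|^2+V\big)-\tfrac d2\rho^{d-2}(\dot\rho^2+1)=\tfrac12\rho^d(|\dot\varphi|^2+\sigma^2)-d\rho^{d-2}\dot\rho\cos\theta .$$
Integrating by parts, the last term contributes $-\int z\sin^d\theta\,\dot\theta$. A second integration by parts gives
$$\frac{S(g,\varphi)}{|\mathbb S^d|}=\int_0^L\Big[\tfrac12\rho^d(|\dot\varphi|^2+\sigma^2)+s(\theta)\dot z\Big]\mathrm dr-c\big(z(0)+z(L)\big). \tag{3.2}$$
Along this curve, at a point where $\sigma\varphi'\neq0$, the angle $\theta$ is the maximizing angle in $\Phi$ exactly when
$$W'=dH\sigma|\varphi'|,\qquad\text{where } H=R^{-1}\cot\theta. \tag{3.3}$$
This condition does not depend on the parametrization.

**Lemma 3.2.2.** *Every escape instanton defines a $0$-path $\gamma$, and $S=|\mathbb S^d|\,\mathcal T(\gamma)$.*

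*Proof.* Equations (2.1) give
$$\ddot\rho=-\frac\rho d\big(2V+(d-1)|\dot\varphi|^2\big). \tag{3.4}$$
So $|\dot\rho|<1$ on $(0,L)$. They also give $W=V-\frac12|\dot\varphi|^2$, which is smooth and positive on $[0,L]$. Therefore $\sigma=|\dot\varphi|$ and $\dot W=dH|\dot\varphi|^2$. Thus (3.3) holds, and $\dot z=0$ wherever $\dot\varphi=0$. Now use (3.2). ∎

### 3.3. Existence of a minimizer

The integrand of $\mathcal T$ degenerates where $\sigma=0$. We therefore minimize among $\delta$-paths and let $\delta$ tend to zero.

**Proposition 3.3.1.** *There is an escape instanton whose path minimizes $\mathcal T$ among all $0$-paths.*

*Proof.* Let $\tau_\delta$ be the infimum of $\mathcal T$ over $\delta$-paths. Replacing $W$ by $W-\delta^2/2$ turns a given $0$-path into a $\delta$-path for small $\delta$. Hence $\limsup_{\delta\to0}\tau_\delta\le\tau_0$.

Let $q$ minimize $V$ on $\Gamma$. Then
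$$\tau_\delta\le-2cZ_\delta(q)\le-2cZ_0(q).$$
If the first inequality is an equality along a sequence $\delta\to0$, the constant instanton $\varphi\equiv q$ is a minimizer. We may thus assume that it is strict for all small $\delta>0$.

*Step 1: $\tau_\delta$ is attained.* Consider the $\delta$-paths with $\mathcal T\le-2cZ_0(q)$. Since $Z_\delta$ is bounded, (3.1) bounds $z$ above and away from zero. It follows that $\int\Phi$ is bounded and, since $V$ is proper, that the endpoints are bounded. For large $|\varphi|$ we have $\sigma\ge1$, and then $\Phi\ge R^d|\varphi'|$. So these paths lie in a compact set independent of $\delta$.

On this set the integrand is continuous and convex in the velocity, and for fixed $\delta$ it is bounded below by a positive multiple of $|\gamma'|$. The direct method gives a minimizer $\gamma_\delta$, which we parametrize by Euclidean arclength.

By Remark 3.2.1, we may start $\gamma_\delta$ at the last instant with $\sigma=\delta$ and $\varphi\in B_0$. We may then stop it at the first instant with $\sigma=\delta$ and $\varphi\in B_1$. After this, $\sigma>\delta$ between the ends. By (3.1) and $\tau_\delta<-2cZ_\delta(q)$, neither end lies over $\Gamma$. So the ends lie over the interiors of $B_0$ and $B_1$, and $\varphi$ is not constant.

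*Step 2: the Euler–Lagrange equations.* Every nearby curve with ends on $\sigma=\delta$ contains a $\delta$-path as a subarc. Hence $\gamma_\delta$ is a local minimizer with its ends free to move on $\sigma=\delta$.

Let $\theta$ now denote the maximizing angle. By the du Bois-Reymond lemma, the momenta
$$p_\varphi=R^d\sigma\sin^d\theta\,\frac{\varphi'}{|\varphi'|},\qquad p_z=s(\theta)$$
are Lipschitz, with $p_\varphi=0$ where $\varphi'=0$. They satisfy
$$(p_\varphi,p_z)'=|p_\varphi|\,|\varphi'|\;\nabla_{(\varphi,z)}\log(R^d\sigma).$$
By Gronwall's inequality $p_\varphi$ never vanishes, since otherwise $\varphi$ would be constant. Thus $0<\theta<\pi$. The unit tangent is then a smooth function of position and momentum, so $\gamma_\delta$ is smooth.

Reparametrize so that $|\dot\varphi|=\sigma$, with $r\in[0,L_\delta]$, and put $\rho=R\sin\theta$. The two momentum equations and the definition of $\theta$ become
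$$(\rho^d\dot\varphi)^{\displaystyle\cdot}=\rho^d\nabla V,\qquad\dot\theta=R^{-1}+R|\dot\varphi|^2,\qquad\dot R=-R^2|\dot\varphi|^2\cot\theta. \tag{3.5}$$
They imply $\dot\rho=\cos\theta$, and then (2.1). The transversality conditions are
$$\rho^d\dot\varphi=(s(\theta)+c)R^{d+1}\nabla V\ \text{ at }r=0,\qquad\rho^d\dot\varphi=(s(\theta)-c)R^{d+1}\nabla V\ \text{ at }r=L_\delta. \tag{3.6}$$

*Step 3: the limit.* The constants below do not depend on $\delta$. By (3.5), $C^{-1}\le\dot\theta\le C$, so $L_\delta\le C$. Integrating the first equation of (3.5) from either end and using (3.6), we get
$$\rho^d|\dot\varphi|\le C\big(c-|s(\theta)|\big)\le C\sin^{d+1}\theta .$$
Hence $|\dot\varphi|+|\dot R|\le C\sin\theta$, and $\ddot\varphi$ is bounded. Along a subsequence, $L_\delta\to L\ge0$ and $(\varphi,\dot\varphi,R,\dot R,\theta)$ converges uniformly. The limit is a $0$-path with $\mathcal T=\lim\tau_\delta\le\tau_0$.

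If its field is constant, this path is a point over $\Gamma$. Then $-2cZ_0(q)\le\tau_0$, and $\varphi\equiv q$ is again a minimizer.

Otherwise $L>0$, the limit solves (3.5) on $(0,L)$, and $\dot\varphi$ vanishes at both ends. If $\theta(0)>0$, then (3.6) gives $\nabla V(\varphi(0))=0$. The equation is regular at $r=0$ in this case, so $\varphi$ would be constant. Hence $\theta(0)=0$, and similarly $\theta(L)=\pi$.

It remains to check smoothness at the poles. Near $r=0$ we have $\rho(0)=0$, $\dot\rho(0)=1$ and
$$\dot\varphi(r)=r\int_0^1\Big(\frac{\rho(tr)}{\rho(r)}\Big)^d\nabla V(\varphi(tr))\,\mathrm dt .$$
Extend $\rho$ as an odd function and $\varphi$ as an even one. If $\varphi\in C^k$ and $\rho\in C^{k+1}$, this formula and (3.4) give $\varphi\in C^{k+1}$ and $\rho\in C^{k+2}$. Starting from $k=1$, both are smooth. The same argument applies at $r=L$, so the limit is an escape instanton. ∎

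### 3.4. Coleman's theorem with gravity

**Theorem 3.4.1.** *Let $n\ge3$, let $V:\mathbb R^m\to\mathbb R$ satisfy Assumption 3.1.1, and fix a local minimum of $V$. Then there is an escape instanton of least action. Every escape instanton of least action has exactly one negative mode:*
$$N=1,\qquad\text{that is,}\qquad\nu=1-(n+2).$$

*Proof.* By Lemma 3.2.2 and Proposition 3.3.1, an escape instanton of least action exists, and the path of any such instanton minimizes $\mathcal T$ among $0$-paths.

*Suppose first that $\varphi$ is nonconstant.* If $\dot\varphi$ had an interior zero, we could cut the path there and keep a $0$-path with smaller $\mathcal T$, by Remark 3.2.1. So $\sigma>0$ on $(0,L)$.

By Theorem 2.5.3, it suffices to prove $Q_0(k)\ge0$ for $k=(A,\Psi,\chi)\in\mathcal K$ with $\chi\in C_c^\infty(0,L)$, since these elements are dense. By (2.5), $A$ and $\Psi$ also have compact support. Consider
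$$g_\varepsilon=(1+\varepsilon A)^2\mathrm dr^2+\rho^2e^{2\varepsilon\Psi}\mathring g,\qquad\varphi_\varepsilon=\varphi+\varepsilon\chi .$$
For small $\varepsilon$, this pair defines a $0$-path $\gamma_\varepsilon$ and an angle $\theta_\varepsilon$, as in Subsection 3.2.

We claim that (3.3) continues to hold to first order. Let $\partial$ denote the derivative at $\varepsilon=0$, with $r$ fixed. From (2.6) and $W=\frac d2(\rho^{-2}-H^2)$ we obtain
$$\partial H=-\dot\varphi\cdot\chi,\qquad\partial W=dH\,\dot\varphi\cdot\chi-d\rho^{-2}\Psi,\qquad\partial\big(\sigma|\varphi'|\big)=(\dot\varphi\cdot\chi)^{\displaystyle\cdot}+d\rho^{-2}\Psi .$$
Using the equation for $\dot H$, this gives
$$\partial\big(W'-dH\sigma|\varphi'|\big)=-d\rho^{-2}\big(\dot\Psi+(d-2)H\Psi+\dot\varphi\cdot\chi\big)=0 .$$

So $\theta_\varepsilon$ differs from the maximizing angle by $O(\varepsilon^2)$, and only on a fixed compact subinterval of $(0,L)$. The value at $\theta_\varepsilon$ therefore differs from the maximum $\Phi$ by $O(\varepsilon^4)$. Applying $\frac12(|\dot\varphi|^2+\sigma^2)\ge\sigma|\dot\varphi|$ in (3.2), we conclude that
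$$S(g_\varepsilon,\varphi_\varepsilon)\ge|\mathbb S^d|\,\mathcal T(\gamma_\varepsilon)-O(\varepsilon^4)\ge S(g,\varphi)-O(\varepsilon^4).$$
Hence $Q_0(k)\ge0$.

*Suppose now that $\varphi\equiv q$.* Comparison with constant paths shows that $q$ minimizes $V$ on $\Gamma$. Let $e$ be as in Lemma 3.1.3, with eigenvalue $-\kappa$, and let $R$ be the radius of the sphere. Define $\omega>0$ by $\kappa=\omega^2+d\omega/R$. Consider the $0$-path determined by
$$\varphi=q+\varepsilon e\cos t,\qquad\sigma=\varepsilon\omega\sin t,\qquad t\in[0,\pi].$$
Let $u$ denote the first argument of $\Phi$ along this path. Up to errors $O(\varepsilon^3)$,
$$z=Z_0(q)+\tfrac12\varepsilon^2R^{d+1}(\kappa\cos^2t+\omega^2\sin^2t),$$
$$z'=-d\,\varepsilon^2R^d\omega\sin t\cos t,\qquad|u|=\varepsilon^2R^d\omega\sin^2t .$$
For these leading terms the maximizing angle is $\theta=t$. The mean of $\cos^2t$ with weight $\sin^dt$ is $1/(d+2)$. Integrating by parts, we find
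$$\mathcal T=\int_0^\pi(|u|-z)\sin^dt\,\mathrm dt+O(\varepsilon^3)=-2cZ_0(q)+c\,\varepsilon^2R^d\omega(1-R\omega)+O(\varepsilon^3).$$
Minimality forces $\omega\le1/R$, which is the classical bound $\kappa\le n/R^2$; compare [JS]. Since $n/R^2$ is the first positive eigenvalue of $-\Delta$, formula (2.2) gives $N=1$. ∎

In the prescription of [Po, Iv], Theorem 3.4.1 says that the dominant instanton has the phase $-i\cdot i^{\,n+2}$, while the false vacuum has the phase $i^{\,n+2}$. Their ratio is imaginary, as the decay formula requires, whatever the size of the backreaction.

We close by recording the limits of these results. Least action is meant among $O(n)$-invariant instantons, although the index counts all variations. Theorem 2.5.3 allows a potential of any sign, but Theorem 3.4.1 uses $V>0$. The noncompact bounces of Minkowski and anti-de Sitter vacua are not treated. Finally, the theorems concern the second variation, and they do not construct an integration cycle for the full path integral.
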